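\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Att}{\operatorname{Att}}

\title{Stochastic approximations of differential inclusions:\\
A short proof of convergence with positive probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Faure and Roth (2010) proved that a stochastic approximation of a differential inclusion converges with positive probability to any attractor whose basin contains an attainable point. We give a short proof of their theorem in its full generality. It rests on one elementary lemma, applied twice: first to trap the process near the attractor, then to make it converge. It uses neither asymptotic pseudotrajectories, nor chain transitivity, nor set-valued integration, nor weak compactness, nor stopping times.
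\end{abstract}

\noindent\textbf{Key words:} stochastic approximation, differential inclusion, attractor, attainability, lock-in probability

\smallskip
\noindent\textbf{MSC2020 Subject classification:} 62L20, 34A60

\section{Introduction}

\subsection{Setting and earlier work}

Recursive algorithms with noise and vanishing step size go back to Robbins and Monro \cite{RM}. They are usually studied through a mean differential equation, following Ljung \cite{Lju}, Kushner and Clark \cite{KC}, and Bena\"im and Hirsch \cite{BH}. When the drift is discontinuous or set-valued, the recursion reads
\begin{equation}\label{algo}
x_{n+1}-x_n\in\gamma_{n+1}\big(F(x_n)+U_{n+1}\big),
\end{equation}
and the equation becomes the differential inclusion
\begin{equation}\label{DI}
\dot z\in F(z).
\end{equation}
Bena\"im, Hofbauer and Sorin \cite{BHS} showed that, under suitable conditions on the noise, bounded sample paths of \eqref{algo} have limit sets which are internally chain transitive for \eqref{DI}. Recent extensions are due to Nguyen and Yin \cite{NY} and to Goebel and Teel \cite{GT}.

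Such results do not say whether a given attractor is actually reached. For differential equations, Bena\"im \cite[Theorem 7.3]{Ben} proved that this happens with positive probability as soon as the basin contains an attainable point. Faure and Roth \cite[Theorem 2.15]{FR} obtained the same conclusion for inclusions. Their proof has four parts.
\begin{itemize}
\item A uniform shadowing estimate is derived from the approximate fixed points of a set-valued integral operator. This uses Aumann integrals, weak compactness in $L^1$, and the theorems of Mazur and Carath\'eodory \cite[Section 4]{FR}.
\item A description of the basin and a trapping lemma keep the path near the attractor.
\item Three theorems of \cite{BHS} (4.2, 4.3 and 3.23) turn trapping into convergence, by way of asymptotic pseudotrajectories and chain transitive sets.
\item Dyadic stopping times give the bound on the probability.
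\end{itemize}
Another route was taken by Yaji and Bhatnagar \cite{YB}, who extended the lock-in bound of Borkar \cite{Bor02}. They need martingale noise and square summable steps, but not bounded iterates. Their proof approximates $F$ from outside by locally Lipschitz maps and parametrizes these by Steiner selections.

In this paper, the first three parts are replaced by Lemma \ref{key} and a few lines of iteration. The lemma says that a good enough approximate solution, started near a suitable compact set, is $\eps$-close to the attractor throughout a time window $[T,2T]$. One value of $\eps$ traps the path. Since the lemma holds for every $\eps$, a trapped path converges, and no theory of limit sets is needed. The fourth part reduces to conditioning at one deterministic time. Apart from the existence of solutions of \eqref{DI}, the proof of the main result quotes only Gronwall's inequality, the Arzel\`a--Ascoli theorem and the almost everywhere differentiability of Lipschitz functions.

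Our contribution is this shortcut; the individual devices are known. The averaging argument which identifies a limit of approximate solutions is classical (see Filippov \cite[\S 7]{Fil}). Compactness on a window followed by iteration is the usual way to prove that asymptotic stability is robust (see Goebel, Sanfelice and Teel \cite[Chapter 7]{GST}), and a similar iteration gives the trapping in \cite[Lemma 6.8]{Ben} and \cite[Lemma 2.6]{FR}. For differential equations, Borkar \cite{Bor97} deduced convergence from a robustness lemma of Hirsch \cite{Hir}. Combining attainability with a conditional bound on the future noise is Bena\"im's idea \cite{Ben}.

Section \ref{s:simple} contains the definitions and a special case of the theorem. In Section \ref{s:main} we state Lemma \ref{key} and deduce the general result. Section \ref{s:mart} treats martingale noise, and Section \ref{s:proof} proves the lemma.

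\subsection{A simple form of the main result}\label{s:simple}

We write $\|\cdot\|$ for the Euclidean norm of $\R^m$ and $d(x,S)$ for the distance from a point to a set. The definitions below are those of \cite{FR}.

\begin{definition}
A set-valued map $F:\R^m\rightrightarrows\R^m$ is \emph{standard} if its values are nonempty, compact and convex, its graph is closed, and there is $c>0$ such that $\|v\|\le c(1+\|x\|)$ whenever $v\in F(x)$.
\end{definition}

Throughout, $F$ is standard. A \emph{solution} is a locally absolutely continuous curve satisfying \eqref{DI} almost everywhere. Through every point there passes a solution defined on $\R$ \cite{AC}. By gluing, a solution on a compact interval therefore extends to $\R$. For $S\subset\R^m$, let $\Phi_t(S)$ be the set of values $z(t)$ of the solutions with $z(0)\in S$.

\begin{definition}
A nonempty compact set $A$ is an \emph{attractor} if each of its points lies on a solution $z:\R\to A$, and if $A$ has a neighborhood $W$, called \emph{fundamental}, such that
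\[
\lim_{t\to\infty}\ \sup_{x\in\Phi_t(W)}d(x,A)=0 .
\]
Its \emph{basin} $\B(A)$ is the set of points $p$ such that $\bigcup_{t\ge0}\Phi_t(p)$ is bounded and
\[
\omega_\Phi(p):=\bigcap_{t\ge0}\overline{\bigcup_{s\ge t}\Phi_s(p)}\subset A .
\]
\end{definition}

Let $(\gamma_n)_{n\ge1}$ be a deterministic positive sequence with
\[
\gamma_n\to0,\qquad \tau_n:=\gamma_1+\dots+\gamma_n\to\infty\qquad(\tau_0:=0).
\]
Let $(x_n)$ and $(U_n)$ be $\R^m$-valued processes adapted to a filtration $(\F_n)$. We denote by $X$ the process which is affine on each $[\tau_n,\tau_{n+1}]$ and satisfies $X(\tau_n)=x_n$. Its limit set is $\LL(X):=\bigcap_{t\ge0}\overline{X([t,\infty))}$.

\begin{definition}
A point $p$ is \emph{attainable}, written $p\in\Att(X)$, if
\[
\PP\big(\|X(s)-p\|<\eta\ \text{ for some } s\ge t\big)>0\qquad\text{for all } t,\eta>0 .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{FR}}]\label{simple}
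Let $(x_n)$ satisfy \eqref{algo} and stay in a fixed compact set. Suppose that $(U_n)$ is uniformly bounded with $\mathbb E(U_{n+1}\mid\F_n)=0$, and that $(\gamma_n)$ is decreasing with $\sum_n e^{-a/\gamma_n}<\infty$ for all $a>0$. Then $\PP(\LL(X)\subset A)>0$ for every attractor $A$ whose basin meets $\Att(X)$.
\end{theorem}

The general statement, Theorem \ref{main}, allows a perturbed drift and requires no martingale structure.

\section{Convergence with positive probability}\label{s:main}

\subsection{Approximate solutions}

For $\eta>0$, set
\[
F^\eta(x):=\{v:\ d(v,F(x'))<\eta\ \text{ for some $x'$ with }\|x'-x\|<\eta\}.
\]

\begin{definition}
A function $y$, not necessarily continuous, is an \emph{$\eta$-solution} on a compact interval $I$ if there is an absolutely continuous curve $z:I\to\R^m$, called a \emph{companion} of $y$, such that
\[
\|y(s)-z(s)\|\le\eta\ \text{ for all } s\in I,\qquad
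\dot z(s)\in F^\eta(y(s))\ \text{ for almost all } s\in I .
\]
\end{definition}

Fix an attractor $A$ and a point $p\in\B(A)$. Choose $r>0$ such that $\{x: d(x,A)\le r\}$ lies in a fundamental neighborhood, and consider the compact set
\[
K:=\{p\}\cup\{x:\ d(x,A)\le r\}.
\]
It is attracted uniformly:
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{x\in\Phi_t(K)}d(x,A)=0 .
\end{equation}
Only the point $p$ needs checking. If $q_j\in\Phi_{t_j}(p)$ with $t_j\to\infty$, then $(q_j)$ is bounded and its cluster points lie in $\omega_\Phi(p)\subset A$. Hence $d(q_j,A)\to0$, which gives \eqref{unif}.

The next lemma transfers \eqref{unif} to approximate solutions. It is proved in Section \ref{s:proof}.

\begin{lemma}\label{key}
For every $\eps>0$ there are $T,\eta>0$ with the following property. If $y$ is an $\eta$-solution on an interval $[t,t+2T]$ and $d(y(t),K)\le\eta$, then
\[
d(y(s),A)\le\eps\qquad\text{for all } s\in[t+T,t+2T].
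\]
\end{lemma}

\subsection{A deterministic criterion}

From now on, $T_0$ and $\eta_0$ are the constants which Lemma \ref{key} provides for $\eps=r$. They are not random.

\begin{lemma}\label{det}
Suppose that $y:[t_0,\infty)\to\R^m$ satisfies:
\begin{itemize}
\item[$(a)$] $\|y(t_0)-p\|\le\eta_0$;
\item[$(b)$] $y$ is an $\eta_0$-solution on $[t,t+2T_0]$ for every $t\ge t_0$;
\item[$(c)$] for all $\eta,T>0$, $y$ is an $\eta$-solution on $[t,t+T]$ for every sufficiently large $t$.
\end{itemize}
Then $d(y(t),A)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $t_i=t_0+iT_0$. If $d(y(t_i),K)\le\eta_0$, then $(b)$ and Lemma \ref{key} show that $y$ stays in $K$ on $[t_{i+1},t_{i+2}]$; in particular $y(t_{i+1})\in K$. By $(a)$ and induction, $y(t)\in K$ for all $t\ge t_1$.

Now let $\eps>0$ be arbitrary, and take $T,\eta$ from Lemma \ref{key}. For all large $t$ we have $y(t)\in K$, and by $(c)$, $y$ is an $\eta$-solution on $[t,t+2T]$. Hence $d(y(t+T),A)\le\eps$ for all large $t$.
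\end{proof}

\subsection{Stochastic approximation algorithms}

\begin{definition}\label{gsa}
The process $(x_n)$ is a \emph{generalised stochastic approximation process} relative to $F$ if, for some set-valued maps $F_n$, the following hold almost surely:
\begin{itemize}
\item[$(i)$] $x_{n+1}-x_n=\gamma_{n+1}(f_n+U_{n+1})$ with $f_n\in F_n(x_n)$;
\item[$(ii)$] $(x_n)$ stays in a fixed compact set and $(U_n)$ is uniformly bounded;
\item[$(iii)$] for each $\delta>0$, $F_n(x_n)\subset F^\delta(x_n)$ for all $n$ beyond a deterministic index $n_0(\delta)$.
\end{itemize}
\end{definition}

The noise is measured by
\[
\Delta(k,T):=\max_{l\ge k,\ \tau_l\le\tau_k+T}\Big\|\sum_{i=k}^{l-1}\gamma_{i+1}U_{i+1}\Big\|,
\qquad D_n(T):=\sup_{k\ge n}\Delta(k,T).
\]
The hypothesis of \cite{FR} is that, for some deterministic function $\omega$ and all $\eps,T>0$,
\begin{equation}\label{noise}
\PP\big(D_n(T)\ge\eps\mid\F_n\big)\le\omega(n,\eps,T)\ \text{ a.s.},
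\qquad\lim_{n\to\infty}\omega(n,\eps,T)=0 .
\end{equation}
Taking expectations shows that $D_n(T)\to0$ in probability. Since $D_n(T)$ is nonincreasing in $n$ and nondecreasing in $T$, it follows that
\begin{equation}\label{as}
\text{almost surely,}\quad D_n(T)\to0\ \text{ for every } T>0 .
\end{equation}
For this reason we have left \eqref{as} out of Definition \ref{gsa}, although \cite{FR} includes it.

\begin{theorem}[{\cite[Theorem 2.15]{FR}}]\label{main}
Let $(x_n)$ be a generalised stochastic approximation process satisfying \eqref{noise}, and let $A$ be an attractor. If $\Att(X)\cap\B(A)\ne\emptyset$, then $\PP(\LL(X)\subset A)>0$.
\end{theorem}

\begin{proof}
Take $p\in\Att(X)\cap\B(A)$. We apply Lemma \ref{det} to the step process $Y$, equal to $x_l$ on $[\tau_l,\tau_{l+1})$. By $(ii)$, $(iii)$ and the growth bound on $F$, the $f_l$ with $l\ge n_0(1)$ are bounded by a constant. So for each $\eta>0$ there is a deterministic $N(\eta)$ such that
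\begin{equation}\label{N}
\gamma_{l+1}\le1,\qquad f_l\in F^\eta(x_l),\qquad
\gamma_{l+1}\big(\|f_l\|+\|U_{l+1}\|\big)\le\eta/2
\qquad\text{for } l\ge N(\eta).
\end{equation}
In particular,
\begin{equation}\label{XY}
\|X(s)-Y(s)\|\le\eta/2\qquad\text{for } s\ge\tau_{N(\eta)} .
\end{equation}

\emph{Small noise makes $Y$ an approximate solution.} We claim that, for $n\ge N(\eta)$,
\begin{equation}\label{claim}
D_n(T+1)\le\eta/2\ \Longrightarrow\ Y\text{ is an $\eta$-solution on $[t,t+T]$ for all }t\ge\tau_n .
\end{equation}
Let $t\in[\tau_k,\tau_{k+1})$ with $k\ge n$. Let $z$ be the continuous curve with $z(\tau_k)=x_k$ and slope $f_l$ on each $[\tau_l,\tau_{l+1}]$, $l\ge k$. Then $\dot z\in F^\eta(Y)$ almost everywhere. For $s\in[t,t+T]\cap[\tau_l,\tau_{l+1})$ we have $\tau_l\le\tau_k+T+1$ and
\[
Y(s)-z(s)=\sum_{i=k}^{l-1}\gamma_{i+1}U_{i+1}-(s-\tau_l)f_l .
\]
Both terms have norm at most $\eta/2$, which proves \eqref{claim}. By \eqref{as} and \eqref{claim}, $Y$ almost surely satisfies $(c)$.

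\emph{Choice of a starting time.} Take $N\ge N(\eta_0)$ such that $\omega(n,\eta_0/2,2T_0+1)\le1/2$ for all $n\ge N$. With positive probability, $X$ comes within $\eta_0/2$ of $p$ after time $\tau_N$. By \eqref{XY}, one of the countably many events
\[
E_n:=\{\|x_n-p\|\le\eta_0\}\in\F_n,\qquad n\ge N,
\]
has positive probability. Fix such an $n$. By \eqref{noise}, the event
\[
E_n\cap\{D_n(2T_0+1)<\eta_0/2\}
\]
has probability at least $\PP(E_n)/2>0$. On this event $Y$ satisfies $(a)$ and, by \eqref{claim}, $(b)$, with $t_0=\tau_n$. Lemma \ref{det} gives $d(Y(t),A)\to0$ almost surely there, and then $\LL(X)\subset A$ by \eqref{XY}.
\end{proof}

\begin{remark}
The index $n_0(\delta)$ is also treated as deterministic in \cite{FR} (see Proposition 2.13 there), and this cannot be avoided. Take $F(x)=\{-\sin x\}$, $A=\{0\}$ and $U_n=0$. Let $J$ be an unbounded $\F_0$-measurable positive integer, and let $x_n=1/J$ for $n\le J$ and $x_n=\pi$ for $n>J$. This corresponds to $F_n(1/n)=\{(\pi-1/n)/\gamma_{n+1}\}$, with $F_n=\{0\}$ elsewhere. Then $(iii)$ holds with the random index $J+1$ and $0$ is attainable, but $\LL(X)=\{\pi\}$.
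\end{remark}

\subsection{Continuous time processes}

Faure and Roth reach their main result through a statement about general processes. We did not need it, but it follows from Lemma \ref{det} as well.

\begin{theorem}[{\cite[Theorem 2.8]{FR}}]
Let $X$ be any process with continuous paths in $\R^m$, adapted to $(\F_t)_{t\ge0}$. Put
\[
R_t(T):=\sup_{s\ge t}\ \inf_{z}\ \max_{0\le u\le T}\|X(s+u)-z(u)\|,
\]
where $z$ ranges over the solutions of \eqref{DI}. Suppose that, for all $\eps,T>0$, $\PP(R_t(T)\ge\eps\mid\F_t)$ is almost surely bounded by a deterministic $\omega(t,\eps,T)$ which tends to $0$ as $t\to\infty$. Then $\PP(\LL(X)\subset A)>0$ for every attractor $A$ whose basin meets $\Att(X)$.
\end{theorem}

\begin{proof}
Take $p\in\Att(X)\cap\B(A)$. A path at uniform distance less than $\eta$ from a solution is an $\eta$-solution, with that solution as companion. As in \eqref{as}, almost surely $R_t(T)\to0$ for all $T$, so $X$ satisfies $(c)$. By attainability and continuity, there is a rational $t_0$ such that $\omega(t_0,\eta_0,2T_0)\le1/2$ and $E:=\{\|X(t_0)-p\|<\eta_0\}$ has positive probability. Lemma \ref{det} applies almost surely on $E\cap\{R_{t_0}(2T_0)<\eta_0\}$, which has probability at least $\PP(E)/2$.
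\end{proof}

\section{Application to martingale difference noise}\label{s:mart}

We use the maximal Azuma--Hoeffding inequality \cite{Azu,Hoe}. It states that a real martingale $(S_l,\mathcal G_l)_{0\le l\le L}$ with $S_0=0$ and $|S_l-S_{l-1}|\le a_l$, for constants $a_l>0$, satisfies
\[
\PP\Big(\max_{l\le L}|S_l|\ge\lambda\ \Big|\ \mathcal G_0\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sum_l a_l^2}\Big),\qquad\lambda>0 .
\]

\begin{proof}[Proof of Theorem \ref{simple}]
Definition \ref{gsa} holds with $F_n=F$, so only \eqref{noise} has to be checked. Let $\|U_n\|\le b$. The steps occurring in $\Delta(k,T)$ are at most $\gamma_{k+1}$ and add up to at most $T$, so their squares add up to at most $T\gamma_{k+1}$. If $D_n(T)\ge\eps$, then for some $k\ge n$ one of the sums defining $\Delta(k,T)$ has a coordinate of modulus at least $\eps/(2\sqrt m)$. A union bound over $k$ and the $m$ coordinates gives
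\[
\PP\big(D_n(T)\ge\eps\mid\F_n\big)\le2m\sum_{k\ge n}\exp\Big(-\frac{\eps^2}{8mb^2T\gamma_{k+1}}\Big).
\]
This is the tail of a convergent series, so Theorem \ref{main} applies.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{s:proof}

By translation we may take $t=0$. Using \eqref{unif}, choose $T>0$ such that
\begin{equation}\label{T}
d(x,A)\le\eps/2\qquad\text{for all } x\in\Phi_s(K),\ s\ge T .
\end{equation}
Suppose that no $\eta$ works with this $T$. Then for every $j\ge1$ there is a $(1/j)$-solution $y_j$ on $[0,2T]$, with companion $z_j$, such that
\begin{equation}\label{bad}
d(y_j(0),K)\le1/j,\qquad\sup_{T\le s\le2T}d(y_j(s),A)>\eps .
\end{equation}
The points $z_j(0)$ are bounded, and $\|\dot z_j\|\le1+c(3+\|z_j\|)$ almost everywhere. By Gronwall's inequality the $z_j$ are uniformly bounded, hence uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence, $z_j$ and therefore $y_j$ converge uniformly to a Lipschitz curve $z$ with $z(0)\in K$. It suffices to show that $z$ solves \eqref{DI}. Indeed, \eqref{T} then gives $d(z(s),A)\le\eps/2$ on $[T,2T]$, which contradicts \eqref{bad} for large $j$.

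Let $s\in(0,2T)$ be a point where $z$ is differentiable, and let $\rho>0$. The set
\[
C:=\{v:\ d(v,F(z(s)))\le\rho\}
\]
is closed and convex. There is $\delta>0$ such that $F^\delta(z(s))\subset C$. Otherwise we could find $q_i\to z(s)$ and $v_i\in F(q_i)$ with $d(v_i,F(z(s)))\ge\rho/2$; the $v_i$ would be bounded, and a cluster point would contradict the closedness of the graph.

If $h>0$ is small and $j$ is large, then $\|y_j(u)-z(s)\|+1/j\le\delta$ for all $u\in[s,s+h]$. So for almost all such $u$,
\[
\dot z_j(u)\in F^{1/j}(y_j(u))\subset F^\delta(z(s))\subset C .
\]
Since $C$ is closed and convex, it also contains the average
\[
\frac1h\int_s^{s+h}\dot z_j(u)\,du=\frac{z_j(s+h)-z_j(s)}{h}.
\]
Letting $j\to\infty$ and then $h\to0$ gives $\dot z(s)\in C$. As $\rho$ is arbitrary, $\dot z(s)\in F(z(s))$. A Lipschitz curve is differentiable almost everywhere, so $z$ is a solution. \qed

\end{document}
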